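\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vp}{\varphi}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

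\title{Long-time dynamics of edge states along curved interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a semiclassical Dirac operator whose mass changes sign across a curve. Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson constructed wavepackets that follow this curve for times $t\ll\eps^{-1/2}$. We describe these solutions up to time $\eps^{-N}$, for every $N$. They stay in the edge mode, but curvature deforms their profile through an Airy equation. In particular, the earlier error bound is sharp on every closed interface. We also decide the two conjectures of these authors on general initial data: the first is true and the second is false.
\end{abstract}

\maketitle

\section{Introduction}

Interfaces between distinct topological insulators carry waves that travel in one direction only. A standard model for them is the Dirac equation
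\begin{equation}\label{eq:dirac}
(\eps D_t+H)\psi_t=0,\qquad H=\mat{\kappa(x)&\eps D_{x_1}-i\eps D_{x_2}\\ \eps D_{x_1}+i\eps D_{x_2}&-\kappa(x)},
\end{equation}
where $\eps>0$ is small and the real mass $\kappa$ changes sign across $\Gamma=\kappa^{-1}(0)$. Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson \cite{BB} showed that suitably polarized wavepackets glide along $\Gamma$ without changing shape while $t\ll\eps^{-1/2}$. They made two conjectures about the other wavepackets. Here we follow the solutions up to time $\eps^{-N}$, for any $N$, and we decide both conjectures.

\subsection{Simplified main result}
Our standing assumptions are those of \cite[Theorem 2]{BB}:
\begin{equation}\label{eq:ass}
\kappa\in C_b^\infty(\R^2),\qquad \inf_{\Gamma}|\nabla\kappa|>0.
\end{equation}
Fix $y_0\in\Gamma$ and solve $\dot y_s=\nabla\kappa(y_s)^\perp/|\nabla\kappa(y_s)|$. This parametrizes a component $\Gamma_0$ of $\Gamma$ by arclength. It is either an \emph{open curve} or a \emph{loop} of length $L$. Write
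\[
\nabla\kappa(y_s)=r_s\nu_s,\quad r_s>0,\quad \nu_s=\mat{-\sin\theta_s\\ \cos\theta_s},\quad k_s=\dot\theta_s,\quad q_s=\nu_s\cdot\nabla^2\kappa(y_s)\nu_s .
\]
Thus $k$ is the curvature. For $f\in\SSS(\R)$ and $a\in\SSS(\R^2,\C^2)$, set
\[
\KK_tf(x)=r_t^{1/4}f(-\dot y_t\cdot x)\,e^{-r_t(\nu_t\cdot x)^2/2}\,w_t,\quad w_t=\mat{e^{-i\theta_t/2}\\-e^{i\theta_t/2}},\quad
W_t[a](x)=\frac1{\sqrt\eps}\,a\Big(\frac{x-y_t}{\sqrt\eps}\Big).
\]
Theorem 2 of \cite{BB} states that the solution of \eqref{eq:dirac} with $\psi_0=W_0[\KK_0f]$ satisfies
\begin{equation}\label{eq:old}
\psi_t=W_t[\KK_tf]+\Or_{L^2}\big(\eps^{1/2}\lr t\big).
\end{equation}
Our first result identifies the remainder. It involves the integrals
\[
\Theta_t=\int_0^t\frac{k_s^2}{r_s^2}\,ds,\qquad
\Xi_t=\int_0^t\Big(\frac{\dot r_s^2}{8r_s^3}-\frac{k_s^2}{r_s}-\frac{k_sq_s}{2r_s^2}\Big)ds,\qquad d_t=\sqrt\eps\,\big(\Theta_t+|\Xi_t|\big).
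\]

\begin{theo}\label{thm:airy}
Assume \eqref{eq:ass}, let $\psi_0=W_0[\KK_0f]$ and fix $C_0>0$. Uniformly over the times $t\ge0$ such that $d_t\le C_0$,
\begin{equation}\label{eq:airy}
\psi_t=W_t[\KK_tf_t]+\Or_{L^2}\big(\eps^{1/2}+\eps^{3/2}t\big),\qquad
f_t=\exp\Big(-\frac{i\sqrt\eps}{2}\big(\Theta_tD^3+\Xi_tD\big)\Big)f .
\end{equation}
If $f\neq0$, there are $c,C>0$ such that, for the same times,
\begin{equation}\label{eq:sharp}
c\,d_t-C(\eps^{1/2}+\eps^{3/2}t)\le\big\|\psi_t-W_t[\KK_tf]\big\|_{L^2}\le C\big(d_t+\eps^{1/2}+\eps^{3/2}t\big).
\end{equation}
\end{theo}

On every interface, \eqref{eq:airy} is accurate to order $\eps^{1/2}$ up to $t=\eps^{-1/2}$, when \eqref{eq:old} no longer says anything. On a loop $\Theta_t$ grows linearly, so the remainder in \eqref{eq:old} has size exactly $\eps^{1/2}t$ for $1\ll t\le\eps^{-1/2}$. If instead $\Theta_t$ and $\Xi_t$ stay bounded, the profile $f$ survives for $t\ll\eps^{-3/2}$.

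Theorem \ref{thm:airy} is the first step of a hierarchy. Our main result, Theorem \ref{thm:main} in \S\ref{sec:long}, gives for each integer $J\ge0$ an explicit edge state that approximates $\psi_t$ with error
\[
\Or_{L^2}\big(\eps^{1/2}+\eps^{J+1/2}t\big),\qquad 0\le t\le\eps^{-J-1/2},
\]
under \eqref{eq:ass} alone. The case $J=0$ is \eqref{eq:old}. No such description can hold for all times; see Remark \ref{rem:alltime}.

\subsection{General initial data}
Let now $\psi_0=W_0[a]$ with $a\in\SSS(\R^2,\C^2)$ arbitrary, and let $\KK_0f$ be the orthogonal projection of $a$ on the range of $\KK_0$. The question is for which $\beta$ one has, uniformly in $\eps$ and $t>0$,
\begin{equation}\label{eq:conj}
\psi_t=W_t[\KK_tf]+\Or_{L^2}\big(\eps^{1/2}\lr t\big)+\Or_{L^\infty}\big(\eps^{-\beta}t^{-1/2}\big).
\end{equation}
Conjecture 1 of \cite{BB} asserts that some $\beta<3/4$ works when $|\nabla\kappa|=1$ on $\Gamma$ and $a$ is Gaussian, with $\lr t^{-1/2}$ in the last term. Conjecture 2 asserts that some $\beta<3/4$ works for all $\kappa$ and $a$, with $t$ in place of $\lr t$.

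\begin{theo}\label{thm:conj}
Assume \eqref{eq:ass}.
\begin{itemize}
\item[(a)] If $|\nabla\kappa|$ is constant on $\Gamma_0$, then \eqref{eq:conj} holds for every $a$, with $\beta=1/4$ on an open curve and $\beta=2/3$ on a loop. The last term can be chosen to be $\Or_{L^\infty}(\eps^{-1/2})$ as well. Hence Conjecture 1 holds, with $\beta=2/3$.
\item[(b)] In general, \eqref{eq:conj} holds with $\beta=3/4$.
\item[(c)] There are $\kappa$, with $\Gamma$ a straight line, and $a$ such that \eqref{eq:conj} fails for every $\beta<3/4$. Hence Conjecture 2 is false.
\end{itemize}
\end{theo}

The exponents $1/4$ and $3/4$ are optimal. On loops we show that $\beta\ge1/2$ is necessary (Remark \ref{rem:lower}), but we do not determine the best value in $[1/2,2/3]$.

Behind Theorem \ref{thm:conj} is a decoupling of the transverse modes, Theorem \ref{thm:modes}. Each mode keeps its mass up to time $\eps^{-N}$, and Theorem \ref{thm:main} describes the edge component of every wavepacket.

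\subsection{Connection with earlier work}
The proof of \eqref{eq:old} expands the solution around the moving center $y_t$. The correctors grow with $t$, so adding more of them does not extend the time scale \cite[Remark 2]{BB}. Frantz and Vacelet \cite{FV} adapt that expansion to nearby and singular interfaces. Under an extra condition on $\kappa$, \cite[Theorem 4]{BB} reaches $t\ll\eps^{-1}$ when the curvature is square integrable. The remainder stated there omits the size $\eps^{1/2}\Theta_t$ of the first corrector, which \eqref{eq:sharp} shows to be present.

Bal \cite{Bal} works in tubular coordinates and superposes WKB modes of fixed energy. We borrow both ideas. He obtains a parametrix for $t\ll\eps^{-1/2}$ in the absence of turning points, and the decay rate $\eps^{-1/4}t^{-1/2}$ of the dispersive modes. What takes us to longer times is to place all the secular growth in a real phase, and to control the superposition by a conservation law.

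Drouot \cite{Dr} proves, for a much wider class of operators, that a wavepacket splits into an edge state and a part of size $\eps^{-1/4}$ in $L^\infty$. He does so for short times, and for every fixed time on open curves with constant $|\nabla\kappa|$. The open case of Theorem \ref{thm:conj}(a) is thus a refinement of \cite{Bal,Dr}; the case of loops needs a different argument. Drouot records Conjecture 2 as open and asks whether the restriction to short times can be removed. Our counterexample shows that it cannot. Vacelet \cite{Va} describes the semiclassical measures of all the modes over bounded times. Dispersive estimates for translation-invariant walls are proved in \cite{EKS}.

The normal form of \S\ref{sec:modes} is in the spirit of adiabatic perturbation theory \cite{Te} and of Birkhoff normal forms for magnetic Dirac operators \cite{Sa}. Exponential sums are an established tool for dispersive equations on the circle; see \cite{ES}. The counterexample uses the equally spaced spectrum of the Dirac operator on two-dimensional anti-de Sitter space, which is known \cite{SB}.

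\subsection{Organization of the paper}
\begin{itemize}
\item In \S\ref{sec:rect} we straighten the interface and prove bounds that are uniform in time.
\item In \S\ref{sec:long} we state and prove the main result.
\item In \S\ref{sec:curv} we compute the first correction and deduce Theorem \ref{thm:airy}.
\item In \S\ref{sec:modes} we decouple the transverse modes.
\item In \S\ref{sec:disp} we prove Theorem \ref{thm:conj}.
\end{itemize}

\subsection*{Notations}
\begin{itemize}
\item We set $h=\sqrt\eps$, $D=-i\p$ and $\lr t=(1+t^2)^{1/2}$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $v^\perp$ is the counterclockwise rotation of $v$ by $\pi/2$. Inner products are antilinear in the first slot.
\item Remainders of functions are measured in $L^2$ unless stated otherwise. Constants do not depend on $t$ or on $\eps\in(0,\eps_0]$, with $\eps_0$ small. For $\eps_0\le\eps\le1$, Theorems \ref{thm:airy} and \ref{thm:conj} require no proof.
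\item We fix $\chi_0\in C_c^\infty((-2,2),[0,1])$, equal to $1$ on $[-1,1]$.
\item On an open curve, $\Omega=\R$ and $F^\sharp=F$. On a loop, $\Omega=\R/L\Z$ and $F^\sharp(s)=\sum_{j\in\Z}(-1)^jF(s+jL)$. The sign reflects the identity $\theta_{s+L}=\theta_s\pm2\pi$.
\item We write $\aaa=z+\p_z$ and $\aaa^*=z-\p_z$. The normalized Hermite functions $\vp_m(z)$ satisfy $\aaa\vp_m=\sqrt{2m}\,\vp_{m-1}$. We set $\ee=[\vp_0,0]^\top$.
\end{itemize}

\section{Straightening the interface}\label{sec:rect}

\subsection{Conjugation properties}
By \eqref{eq:ass}, the functions $r,1/r,k,q$ belong to $C^\infty_b(\Omega)$. For $\delta$ small, the map $(s,n)\mapsto y_s+n\nu_s$ is a diffeomorphism from $\Omega\times(-3\delta,3\delta)$ onto a tube around $\Gamma_0$. In this tube $|\kappa|\ge c|n|$, and the Jacobian $g=1+k_sn$ is at least $1/2$.

Only injectivity needs a comment. If $y,y'\in\Gamma$ have normals $\nu,\nu'$, Taylor's formula gives $|\nu\cdot(y-y')|+|\nu'\cdot(y-y')|\le C|y-y'|^2$. So $y+n\nu=y'+n'\nu'$ implies $|y-y'|^2\le 3C\delta|y-y'|^2$, and $y=y'$ for small $\delta$.

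Let $z=\sqrt{r_s}\,n/h$ and $\chi=\chi_0(n/\delta)$. We work in the space of functions $u(s,z)\in\C^2$ that are square integrable over $\Omega\times\R$; on a loop they satisfy $u(s+L,z)=-u(s,z)$. For $u$ supported in $\{|n|<3\delta\}$, define
\[
Tu(y_s+n\nu_s)=h^{-1/2}r_s^{1/4}g^{-1/2}U_s\,u(s,z),\qquad
U_s=\frac1{\sqrt2}\mat{e^{-i\theta_s/2}&e^{-i\theta_s/2}\\-e^{i\theta_s/2}&e^{i\theta_s/2}} .
\]
This is unitary onto the functions supported in the tube. The contraction $\TT=T\chi$ is defined for all $u$, and $\TT^*=\chi T^{-1}$.

\begin{lemm}\label{lem:conj}
In the tube, $T^{-1}HT=hP$, where
\[
P=\sigma_3\,g^{-1/2}h(D_s+\Lambda)g^{-1/2}+\mat{0&A^*\\A&0},\qquad
\Lambda=\frac{\dot r}{4r}(zD_z+D_zz),\qquad A=\sqrt r\,\p_z+\frac\kappa h .
\]
\end{lemm}

\begin{proof}
Write $\sigma\cdot v=v_1\sigma_1+v_2\sigma_2$. Conjugation by $U_s$ sends $\sigma\cdot\dot y_s,\ \sigma\cdot\nu_s,\ \sigma_3$ to $\sigma_3,\ \sigma_2,\ \sigma_1$, and $D_s$ to $D_s-k\sigma_1/2$. Since $\nabla=\dot y_s\,g^{-1}\p_s+\nu_s\p_n$,
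\[
U_s^{-1}HU_s=\eps\sigma_3g^{-1}D_s+\eps\sigma_2\Big(D_n-\frac{ik}{2g}\Big)+\kappa\sigma_1 .
\]
Conjugating by $g^{-1/2}$ removes $ik/(2g)$ and turns $g^{-1}D_s$ into $g^{-1/2}D_sg^{-1/2}$. The unitary dilation from $n$ to $z$ turns $hD_n$ into $\sqrt rD_z$ and $D_s$ into $D_s+\Lambda$.
\end{proof}

Let $\AAA$ be the algebra of finite sums of operators $h^jc(s)z^aD_z^b(hD_s)^d$, where $j,a,b,d\ge0$ and $c\in C_b^\infty(\Omega)$ is matrix valued. With $\gamma=k/\sqrt r$, we have
\[
g=1+h\gamma z,\qquad A=\sqrt r\,\aaa+h\frac{qz^2}{2r}+\dots
\]
Taylor expansion in $n$ turns $P$ into a formal series $\sum h^jP_j$ of symmetric elements of $\AAA$. The first two are
\begin{gather}
P_0=\sigma_3hD_s+\sqrt r\,B,\qquad B=\mat{0&\aaa^*\\\aaa&0},\label{eq:P0}\\
P_1=\sigma_3\Big(\Lambda-\frac z2(\gamma\,hD_s+hD_s\,\gamma)\Big)+\frac{qz^2}{2r}\sigma_1.\label{eq:P1}
\end{gather}
Set $P^{(K)}=\sum_{j<K}h^jP_j$ and $\|u\|_l=\sum_{a+b+d\le l}\|z^aD_z^b(hD_s)^du\|$. By Taylor's formula, for each $K,l$ there is $l'$ such that
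\begin{equation}\label{eq:taylor}
\|(P-P^{(K)})u\|_l\le Ch^K\|u\|_{l'}\qquad\text{if $u$ is supported in }\{|n|\le2\delta\}.
\end{equation}

\subsection{Wavepackets}
For $a\in\SSS(\R^2,\C^2)$, let $\tilde a_t(\rho,z)=r_t^{-1/4}U_t^{-1}a\big(\rho\dot y_t+r_t^{-1/2}z\nu_t\big)$. The map $a\mapsto\tilde a_t$ is unitary. It sends $\KK_tf$ to $c_0f(-\rho)\ee(z)$, where $c_0=\sqrt2\,\pi^{1/4}$.

\begin{lemm}\label{lem:packet}
Let $v(s,z)=h^{-1/2}\tilde a_t((s-t)/h,z)$. Uniformly for $t\in\R$ and $a$ in a bounded subset of $\SSS$, we have $W_t[a]=\TT v^\sharp+\Or(h)$ and $\TT^*W_t[a]=v^\sharp+\Or(h)$.
\end{lemm}

\begin{proof}
Write $s=t+h\rho$. Outside the region $|\rho|+|z|\le h^{-1/4}$ and its image, all the functions involved are $\Or(h^\infty)$. Inside it,
\[
h^{-1}(y_s+n\nu_s-y_t)=\rho\dot y_t+r_t^{-1/2}z\nu_t+\Or\big(h(\rho^2+z^2)\big),
\]
while $r_s-r_t$, $U_s-U_t$ and $g-1$ are $\Or(h|\rho|+h|z|)$. The mean value theorem and the rapid decay of $a$ and $\nabla a$ give the result.
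\end{proof}

\begin{lemm}\label{lem:apriori}
Let $\psi_t$ solve \eqref{eq:dirac} with $\psi_0=W_0[a]$, and let $u_t=\TT^*\psi_t$. For all $K,l$, uniformly in $t\in\R$,
\[
\|\psi_t\|_{L^\infty}\le\frac Ch,\quad \|u_t\|_l\le C,\quad \|(hD_t+P^{(K)})u_t\|_l\le Ch^K,\quad \|\psi_t-\TT u_t\|\le Ch^K\lr t .
\]
\end{lemm}

\begin{proof}
\textbf{1.} Write $\HH=H/h=\sum_{j=1}^3\sigma_jX_j$, with $X_1=hD_{x_1}$, $X_2=hD_{x_2}$ and $X_3=\kappa/h$. Let $|\psi|_l$ be the sum of the $L^2$-norms of all products of at most $l$ operators $X_j$ applied to $\psi$.

The commutators $[X_i,X_j]$ are functions bounded in $C^\infty_b$. Hence $\HH^2-\sum X_j^2$ is bounded, and $|\psi|_1\le C(\|\HH\psi\|+\|\psi\|)$. The commutator of $\HH$ with a product of length $l$ is a combination of shorter products with bounded coefficients. So $|\psi|_{l+1}\le C(|\HH\psi|_l+|\psi|_l)$, and by induction $|\psi|_l$ is equivalent to $\sum_{j\le l}\|\HH^j\psi\|$. This last quantity is conserved.

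Since $\kappa(y_0)=0$, we have $|\psi_0|_l\le C$. Therefore $|\psi_t|_l\le C$ for all $t$. The Sobolev inequality $\|\psi\|_{L^\infty}\le Ch^{-1}|\psi|_2$ gives the first bound.

\textbf{2.} In the tube, $z$, $D_z$ and $hD_s$ are combinations of the $X_j$ with coefficients bounded in $C_b^\infty$; for $z$ we use $|\kappa|\ge c|n|$. So all the norms $\|\cdot\|_l$ of $T^{-1}\psi_t$ over $\{|n|\le2\delta\}$ are bounded, which gives the second bound. Over $\{\delta\le|n|\le2\delta\}$ they are $\Or(h^\infty)$, since $|z|\ge c/h$ there.

It follows that $(hD_t+P)u_t=[P,\chi]T^{-1}\psi_t$ is $\Or(h^\infty)$ in all these norms, and \eqref{eq:taylor} gives the third bound. Likewise $\TT u_t=\chi^2\psi_t$ solves \eqref{eq:dirac} up to $\Or(h^\infty)$, and equals $\psi_0+\Or(h^\infty)$ at $t=0$. Duhamel's formula gives the last bound.
\end{proof}

\section{Edge states over long times}\label{sec:long}

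The edge state with amplitude $F(s)$ is the function supported in the tube and given by
\[
\EE[F](y_s+n\nu_s)=\eps^{-1/4}\,\chi\; r_s^{1/4}e^{-r_sn^2/(2\eps)}\,F^\sharp(s)\,w_s .
\]
Since $g=1+\Or(h|z|)$, we have
\begin{equation}\label{eq:ET}
\EE[F]=c_0\TT(F^\sharp\ee)+\Or\big(h\|F^\sharp\|_{L^2(\Omega)}\big).
\end{equation}
We write $\check f(E)=(2\pi)^{-1/2}\int e^{iEx}f(x)\,dx$.

\begin{theo}\label{thm:main}
Assume \eqref{eq:ass}. There are real polynomials $E\mapsto p_j(s,E)$, $j\ge1$, of degree at most $4j-1$ and with coefficients in $C_b^\infty(\Omega)$, with the following property. For $J\ge0$ and $f\in\SSS(\R)$, set
\begin{gather*}
S(s,E)=sE+\sum_{j=1}^J\eps^j\int_0^sp_j(s',E)\,ds',\\
F_t(s)=\frac{\eps^{-1/4}}{\sqrt{2\pi}}\int_\R e^{\frac i{\sqrt\eps}(S(s,E)-tE)}\chi_0(\eps^{1/8}E)\,\check f(E)\,dE .
\end{gather*}
Then the solution of \eqref{eq:dirac} with $\psi_0=W_0[\KK_0f]$ satisfies
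\[
\psi_t=\EE[F_t]+\Or_{L^2}\big(\eps^{1/2}+\eps^{J+1/2}t\big),\qquad0\le t\le\eps^{-J-1/2}.
\]
The polynomial $p_j(s,\cdot)$ depends only on the derivatives of $\kappa$ at $y_s$, and
\begin{equation}\label{eq:p1}
p_1(s,E)=\tfrac12\big(\dot\Theta_sE^3+\dot\Xi_sE\big).
\end{equation}
\end{theo}

In particular, the error is $\Or(\eps^{1/2})$ for $t\le\eps^{-J}$. The amplitude $F_t$ need not stay concentrated near $s=t$. On a loop it may wind around the curve and overlap itself.

\begin{rem}\label{rem:alltime}
The solution need not stay near $\Gamma_0$ forever. Take $\kappa=\cos x_1+\cos x_2-1$, which satisfies \eqref{eq:ass} and vanishes on a union of loops. A two-dimensional Dirac operator with a bounded periodic matrix potential has no eigenvalues \cite{Da}. By the RAGE theorem, for each fixed $\eps$, the time average of the mass of $\psi_t$ in any compact set tends to $0$.
\end{rem}

\subsection{Structure of the proof}
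There are three steps.
\begin{enumerate}
\item For each energy $E$ we solve $(P-E)u=0$ to all orders, with a real phase and an amplitude that is bounded along the whole curve.
\item We superpose these solutions and bound the result uniformly in time.
\item We compare with the exact solution.
\end{enumerate}
Formula \eqref{eq:p1} is proved in \S\ref{sec:curv}.

\subsection{Solving the transport equations}
In this subsection all series in $h$ are formal, $E$ is real, and $\lr{\cdot,\cdot}$ is the inner product in the variable $z$. Let $\WW$ be the space of products of $\vp_0(z)$ with $\C^2$-valued polynomials in $(z,E)$ whose coefficients lie in $C_b^\infty(\Omega)$.

By Lemma \ref{lem:conj}, the function $u=e^{\frac ih\int_0^s\xi}\,g^{1/2}\alpha$ solves $(P-E)u=0$ if and only if
\begin{equation}\label{eq:wkb}
\sigma_3(hD_s+\xi-E)\alpha+M\alpha=0,\qquad M=E(\sigma_3-g)+h\sigma_3\Lambda+g^{1/2}\mat{0&A^*\\A&0}g^{1/2}.
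\end{equation}
Here $M=\sum h^jM_j$. Each $M_j$ acts in $z$ only, is symmetric, and is affine in $E$. The leading term is
\[
M_0=\mat{0&\sqrt r\,\aaa^*\\\sqrt r\,\aaa&-2E}.
\]
As in \cite[\S3]{BB}, the equation $M_0\alpha=G$ with $G\in\WW$ has a solution in $\WW$ if and only if $\lr{\ee,G}=0$. Indeed, one solves successively
\begin{equation}\label{eq:inv}
\sqrt r\,\aaa^*\alpha^{(2)}=G^{(1)},\qquad \sqrt r\,\aaa\,\alpha^{(1)}=G^{(2)}+2E\alpha^{(2)}
\end{equation}
in the Hermite basis, where superscripts denote components. The solution is unique up to a multiple of $\ee$. The one orthogonal to $\ee$ has degree in $E$ at most $\deg G+1$.

\begin{prop}\label{prop:wkb}
There are unique series $\alpha=\ee+\sum_{l\ge1}h^l\alpha_l$ and $\xi=E+\sum_{l\ge1}h^l\xi_l$ that solve \eqref{eq:wkb} and satisfy
\begin{equation}\label{eq:flux}
\lr{\alpha,\sigma_3\alpha}=1,\qquad\lr{\ee,\alpha}\in\R,
\end{equation}
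where $\alpha_l\in\WW$ and $\xi_l$ is a polynomial in $E$ with coefficients in $C_b^\infty(\Omega)$. Moreover $\xi_l$ is real, has degree at most $2l-1$, and vanishes for odd $l$.
\end{prop}

\begin{proof}
\textbf{1.} Let $\alpha_0=\ee$. At order $h^l$, \eqref{eq:wkb} reads
\begin{equation}\label{eq:hier}
M_0\alpha_l+\xi_l\ee+G_l=0,\qquad
G_l=\sigma_3D_s\alpha_{l-1}+\sum_{j=1}^lM_j\alpha_{l-j}+\sum_{j=1}^{l-1}\xi_j\sigma_3\alpha_{l-j}.
\end{equation}
This forces $\xi_l=-\lr{\ee,G_l}$, and determines $\alpha_l$ up to a multiple of $\ee$. Condition \eqref{eq:flux} fixes that multiple through
\[
2\lr{\ee,\alpha_l}=-\sum_{j=1}^{l-1}\lr{\alpha_j,\sigma_3\alpha_{l-j}},
\]
whose right side is real. By induction, $G_l$ and $\xi_l$ have degree at most $2l-1$ in $E$, and $\alpha_l$ has degree at most $2l$. No step involves an integration in $s$, so the coefficients are bounded and depend only on the derivatives of $\kappa$ at $y_s$.

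\textbf{2.} Pair \eqref{eq:wkb} with $\alpha$ and take imaginary parts. As $M$ is symmetric,
\[
(\operatorname{Im}\xi)\lr{\alpha,\sigma_3\alpha}=\frac h2\,\p_s\lr{\alpha,\sigma_3\alpha}.
\]
By \eqref{eq:flux}, $\xi$ is real.

\textbf{3.} Combine complex conjugation with the substitution $(h,z)\mapsto(-h,-z)$. This preserves $hD_s$, $h\Lambda$ and $g$, and changes the signs of $A$ and $A^*$. Conjugating by $\sigma_3$ restores these signs. So the pair $\sigma_3\overline{\alpha(-h,s,-z)}$, $\xi(-h,s)$ also solves \eqref{eq:wkb} and \eqref{eq:flux}. By uniqueness, $\xi$ is even in $h$.
\end{proof}

We set $p_j=\xi_{2j}$.

\subsection{Superposition}
Fix $J$ and let $\xi^J=\p_sS=E+\sum_{j=1}^Jh^{2j}p_j$. The degree bound shows that
\begin{equation}\label{eq:small}
\p_E^i(\xi^J-E)=\Or(h^{3/2})\qquad\text{for }i\ge1,\quad|E|\le2h^{-1/4}.
\end{equation}
Let $F_{t,l}$ be defined like $F_t$, with an extra factor $E^l$ in the integral.

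\begin{lemm}\label{lem:bound}
For all $l$ and $N$, we have $\|F_{t,l}^\sharp\|_{L^2(\Omega)}\le C$ for $0\le t\le h^{-N}$.
\end{lemm}

\begin{proof}
\textbf{1.} We first show that for all $t\ge0$ and all $i$,
\begin{equation}\label{eq:crude}
|F_{t,l}(s)|\le C_{i}\,h^{-1/2}\Big(1+\frac{|s|}{t+h}\Big)^{-i}.
\end{equation}
This is clear for $|s|\le2(t+h)$. Otherwise, write the phase as $(s/h)\Psi(E)$ with $\Psi=(S-tE)/s$. By \eqref{eq:small}, on the support of the integrand $\Psi'\ge1/4$ and the higher derivatives of $\Psi$ are bounded. The amplitude is bounded in $\SSS(\R)$. Integrating by parts $i$ times gains a factor $(h/|s|)^i$, which proves \eqref{eq:crude}.

Let $N_l(t)=\|F^\sharp_{t,l}\|_{L^2(\Omega)}$. From \eqref{eq:crude}, $N_l(0)\le C$ and $N_l(t)\le Ch^{-1/2}\lr t$.

\textbf{2.} Write $\xi^J=\sum_{a=0}^dc_a(s)E^a$. The $c_a$ are real, $c_1=1+\Or(h^2)$, and the others are $\Or(h^2)$. The functions $\phi_l=F^\sharp_{t,l}$ satisfy
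\[
h\p_t\phi_l=-i\phi_{l+1},\qquad h\p_s\phi_l=i\sum_ac_a\phi_{l+a}.
\]
A telescoping sum gives the conservation law
\[
\p_s|\phi_l|^2+\p_t\varrho_l=0,\qquad \varrho_l=\sum_{a\ge1}c_a\sum_{b+b'=a-1}\overline{\phi_{l+b}}\,\phi_{l+b'} .
\]
Hence $\int_\Omega\varrho_l\,ds$ does not depend on $t$, and it is bounded by Step 1. It differs from $N_l(t)^2$ by at most $Ch^2\max_{l'\le l+d}N_{l'}(t)^2$. Therefore
\[
N_l(t)^2\le C_l+C_lh^2\max_{l'\le l+d}N_{l'}(t)^2 .
\]
We iterate this $i$ times and then use Step 1. The result is $N_l(t)^2\le C+Ch^{2i-1}\lr t^2$, and we take $i=N+1$.
\end{proof}

The next lemma recognizes $\EE[F_t]$ as a wavepacket as long as the phase
\[
\omega(t,E)=h^{-1}\big(S(t,E)-tE\big)
\]
remains bounded.

\begin{lemm}\label{lem:freeze}
Uniformly over the times $t$ at which the coefficients of the polynomial $\omega(t,\cdot)$ are bounded by a fixed constant,
\[
\EE[F_t]=W_t[\KK_tf_t]+\Or(h),\qquad f_t=e^{i\omega(t,-D)}f .
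\]
\end{lemm}

\begin{proof}
The functions $f_t$ are bounded in $\SSS(\R)$, and $\check f_t=e^{i\omega(t,\cdot)}\check f$. For $\lambda\in[0,1]$, let
\[
I_\lambda(s)=(2\pi h)^{-1/2}\int e^{iE(s-t)/h+i\lambda(\omega(s,E)-\omega(t,E))}\chi_0(h^{1/4}E)\check f_t(E)\,dE .
\]
Then $I_1=F_t$, while $I_0(s)=h^{-1/2}f_t((t-s)/h)$ up to $\Or\big(h^\infty\lr{(s-t)/h}^{-\infty}\big)$.

Differentiating in $\lambda$ brings down a polynomial in $E$ with coefficients $\Or(h|s-t|)$. The integration by parts used for \eqref{eq:crude}, now with large parameter $(s-t)/h$, gives $|\p_\lambda I_\lambda|\le C_ih^{3/2}\lr{(s-t)/h}^{-i}$ for every $i$. So $\|(I_1-I_0)^\sharp\|\le Ch^2$. We conclude by \eqref{eq:ET} and Lemma \ref{lem:packet}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $K=2J+2$. Since $\xi_{2J+1}=0$, we have $\xi^J\equiv\xi$ modulo $h^K$. Truncate the series $g^{1/2}\alpha$ modulo $h^K$ and write the result as a finite sum $\sum_lb_l(s,z;h)E^l$. It equals $\ee+\Or(h)$. By Proposition \ref{prop:wkb},
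\[
(P^{(K)}-E)\Big(e^{iS/h}\sum_lb_lE^l\Big)=h^Ke^{iS/h}\sum_l\tilde b_lE^l,
\]
where the last sum is a polynomial in $h$ with coefficients in $\WW$. Set $v_t=c_0\sum_lb_lF^\sharp_{t,l}$. Integrating in $E$ gives
\[
(hD_t+P^{(K)})v_t=c_0h^K\sum_l\tilde b_lF^\sharp_{t,l}.
\]

Let $0\le t\le h^{-2J-1}$. By Lemma \ref{lem:bound}, the right side is $\Or(h^K)$, all the norms $\|v_t\|_l$ are bounded, and $v_t=c_0F_t^\sharp\ee+\Or(h)$. The commutator $[P^{(K)},\chi]$ is supported in $|z|\ge c/h$, so it contributes $\Or(h^\infty)$. With Lemma \ref{lem:conj} and \eqref{eq:taylor}, we obtain
\[
(hD_t+H/h)\TT v_t=\Or(h^K),\qquad \TT v_t=\EE[F_t]+\Or(h).
\]
Since $\omega(0,\cdot)=0$, Lemma \ref{lem:freeze} gives $\TT v_0=\psi_0+\Or(h)$. Duhamel's formula now yields
\[
\|\psi_t-\TT v_t\|\le Ch+Ch^{K-1}t=C\big(\eps^{1/2}+\eps^{J+1/2}t\big).\tag*{\qed}
\]

\section{Curvature and the Airy equation}\label{sec:curv}

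\begin{proof}[Proof of \eqref{eq:p1}]
We have $g^{1/2}Ag^{1/2}=gA+hk/2$. Hence
\[
M_1=-E\gamma z+\sigma_3\Lambda+\mat{0&A_1^*\\A_1&0},\qquad A_1=kz\aaa+\frac k2+\frac{qz^2}{2r},
\]
and $M_2$ is off-diagonal. The components of $G=M_1\ee$ are
\[
G^{(1)}=\Big(-\frac{Ek}{\sqrt r}z+\frac{i\dot r}{4r}(2z^2-1)\Big)\vp_0,\qquad G^{(2)}=\Big(\frac k2+\frac{qz^2}{2r}\Big)\vp_0 .
\]
By \eqref{eq:hier} and \eqref{eq:flux}, $\alpha_1=-\eta$, where $M_0\eta=G$ and $\lr{\ee,\eta}=0$. At the next order, $\lr{\ee,\sigma_3D_s\alpha_1}=\lr{\ee,M_2\ee}=0$, so $p_1=\lr{G,\eta}$. By \eqref{eq:inv},
\[
p_1=2E\|\eta^{(2)}\|^2+2\operatorname{Re}\lr{\eta^{(2)},G^{(2)}} .
\]
Since $\aaa^*\vp_0=2z\vp_0$ and $\aaa^*(z\vp_0)=(2z^2-1)\vp_0$, we find
\[
\eta^{(2)}=\Big(-\frac{Ek}{2r}+\frac{i\dot r}{4r^{3/2}}z\Big)\vp_0 .
\]
Using $\|z\vp_0\|^2=1/2$, we conclude that
\[
p_1=2E\Big(\frac{E^2k^2}{4r^2}+\frac{\dot r^2}{32r^3}\Big)-\frac{Ek}r\Big(\frac k2+\frac q{4r}\Big)=\tfrac12\big(\dot\Theta E^3+\dot\Xi E\big).\qedhere
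\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
For $t\ge\eps^{-3/2}$, \eqref{eq:airy} holds because both terms are bounded in $L^2$. For smaller $t$, apply Theorem \ref{thm:main} with $J=1$. Then $\omega(t,E)=\frac h2(\Theta_tE^3+\Xi_tE)$, and Lemma \ref{lem:freeze} gives \eqref{eq:airy}.

The map $f\mapsto W_t[\KK_tf]$ is $c_0$ times an isometry. So \eqref{eq:sharp} follows if $\|f_t-f\|$ is comparable to $d_t$. Consider, for real $(x_1,x_2)\ne0$, the ratio
\[
\big\|(e^{i(x_1E^3+x_2E)}-1)\check f\,\big\|\big/\big(|x_1|+|x_2|\big).
\]
It is continuous and positive. Near $0$ it equals $\|(x_1E^3+x_2E)\check f\|/(|x_1|+|x_2|)+o(1)$, and the numerator is a norm on $\R^2$. Hence the ratio lies between two positive constants on bounded sets.
\end{proof}

When $r=1$, $q=0$ and $f=e^{-x^2/2}$, the term of order $\sqrt\eps$ in $f_t$ is $\frac12\Theta_t(2x-x^3)e^{-x^2/2}$. This agrees with the corrector stated in \cite[Lemma 4.1]{BB}.

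\section{Decoupling of the transverse modes}\label{sec:modes}

The operator $\NN=B^2=\operatorname{diag}(\aaa^*\aaa,\aaa\aaa^*)$ acts in $z$ and has eigenvalues $2m$, $m\ge0$. Let $\Pi_m$ be its spectral projections. In the variable $z$, the range of $\Pi_0$ is spanned by $\ee$. For $m\ge1$, the range of $\Pi_m$ is spanned by $[\vp_m,0]^\top$ and $[0,\vp_{m-1}]^\top$. In these bases, $P_0$ is the direct sum of $hD_s$ and of the self-adjoint operators
\begin{equation}\label{eq:Dm}
\mathsf D_m=\sigma_3hD_s+\sqrt{2mr_s}\,\sigma_1,\qquad m\ge1.
\end{equation}

\begin{theo}\label{thm:modes}
Assume \eqref{eq:ass}. Let $\psi_0=W_0[a]$ with $a\in\SSS(\R^2,\C^2)$, let $\KK_0f$ be the projection of $a$ on the range of $\KK_0$, and let $u_t=\TT^*\psi_t$.
\begin{itemize}
\item[(i)] For every $N$, uniformly in $m\ge0$ and $0\le t\le\eps^{-N}$,
\[
\psi_t=\TT u_t+\Or(\eps^\infty),\qquad\|\Pi_mu_t\|=\|\Pi_mu_0\|+\Or(\eps^{1/2}).
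\]
\item[(ii)] With $J$, $F_t$ and $t$ as in Theorem \ref{thm:main}, $\TT\Pi_0u_t=\EE[F_t]+\Or(\eps^{1/2}+\eps^{J+1/2}t)$.
\item[(iii)] For all $t\ge0$, $\psi_t=\TT e^{-itP_0/h}u_0+\Or(\eps^{1/2}\lr t)$.
\end{itemize}
\end{theo}

The proof rests on a normal form. The eigenvalues of the symbol of $P_0$ involve square roots, but $\NN$ has equally spaced spectrum. Passing to $P_0^2$ therefore lets us work with differential operators only.

\begin{prop}\label{prop:nf}
For each $K\ge2$ there are $V\in1+h\AAA$ and a symmetric $Q\in\AAA$ such that $[\NN,Q]=0$ and $VP^{(K)}-(P_0+h^2Q)V\in h^K\AAA$.
\end{prop}

\begin{proof}
\textbf{1.} Let $e_{ij}$ be the elementary $2\times2$ matrices. Then
\[
\big[\NN,(\aaa^*)^a\aaa^be_{ij}\big]=2(a-b+i-j)\,(\aaa^*)^a\aaa^be_{ij}.
\]
So each $R\in\AAA$ is a finite sum $\sum_{d\in\Z}R_{[d]}$ with $[\NN,R_{[d]}]=2dR_{[d]}$. If $R$ is symmetric, then $R_{[d]}^*=R_{[-d]}$.

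In \eqref{eq:P1}, $\Lambda$ is a multiple of $\aaa^2-(\aaa^*)^2$ and has only components $d=\pm2$. The other terms have only odd components. Hence $(P_1)_{[0]}=0$.

\textbf{2.} Let $R\in\AAA$ be symmetric. The operators
\[
Z=\sum_{d\ne0}\frac1{2d}\,r^{-1/2}R_{[d]}\,r^{-1/2},\qquad Y=P_0Z+ZP_0
\]
are antisymmetric elements of $\AAA$. Modulo $h\AAA$, both $hD_s$ and the scalar functions of $s$ are central. Since $\sigma_3B=-B\sigma_3$, we have $P_0^2\equiv(hD_s)^2+r\NN$. Therefore
\[
[P_0,Y]=[P_0^2,Z]\equiv r[\NN,Z]\equiv R-R_{[0]}\pmod{h\AAA}.
\]

\textbf{3.} Suppose that a formal unitary conjugation has brought $P$ to the form $P_0+h^2Q+h^jR$ modulo $h^{j+1}$, with $Q,R$ symmetric and $[\NN,Q]=0$. This holds for $j=1$ with $Q=0$ and $R=P_1$. Conjugate by the formal series $e^{h^jY}$. Modulo $h^{j+1}$ this adds $h^j[Y,P_0]$, and so replaces $R$ by $R_{[0]}$. That term vanishes if $j=1$, and can be absorbed in $Q$ if $j\ge2$. The new series is still formally symmetric, so the induction continues. We let $V$ be the product of the first $K-1$ exponentials, truncated modulo $h^K$.
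\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
Let $v_t=Vu_t$. By Lemma \ref{lem:apriori} and Proposition \ref{prop:nf}, uniformly in $t$, all the norms $\|v_t\|_l$ are bounded and
\begin{equation}\label{eq:nf}
v_t=u_t+\Or(h),\qquad(hD_t+P_0+h^2Q)v_t=\Or(h^K).
\end{equation}
The operator $P_0+h^2Q$ is symmetric and commutes with $\Pi_m$. Hence
\[
\big|\,\|\Pi_mv_t\|-\|\Pi_mv_0\|\,\big|\le Ch^{K-1}t .
\]
Taking $K$ large and using Lemma \ref{lem:apriori} proves (i). By \eqref{eq:nf} we also have $(hD_t+P_0)v_t=\Or(h^2)$, and Duhamel's formula proves (iii).

For (ii), we use linearity. If $a=\KK_0f$, the claim follows from Theorem \ref{thm:main}, \eqref{eq:ET} and Lemma \ref{lem:bound}. If $f=0$, then $\Pi_0\tilde a_0=0$. So $\Pi_0u_0=\Or(h)$ by Lemma \ref{lem:packet}, and $\Pi_0u_t=\Or(h)$ by (i).
\end{proof}

\section{Dispersion and refocusing}\label{sec:disp}

We now prove Theorem \ref{thm:conj}. For $t\ge1/h$ the $L^2$-remainder in \eqref{eq:conj} absorbs everything. For $t\le1/h$, Lemma \ref{lem:apriori} gives
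\[
\|\psi_t-W_t[\KK_tf]\|_{L^\infty}\le Ch^{-1}\le Ch^{-3/2}t^{-1/2}.
\]
This proves (b).

By linearity and \eqref{eq:old}, we may assume from now on that $f=0$, that is, $\Pi_0\tilde a_0=0$. Theorem \ref{thm:modes}(iii) and Lemma \ref{lem:packet} give
\begin{equation}\label{eq:Z}
\psi_t=Z_t+\Or(h\lr t),\qquad Z_t=\TT e^{-itP_0/h}v^\sharp,\qquad v(s,z)=h^{-1/2}\tilde a_0(s/h,z).
\end{equation}

\subsection{Proof of Theorem \ref{thm:conj}(a)}
We use two classical estimates of van der Corput.
\begin{itemize}
\item If $\phi$ is real and $|\phi''|\ge\lambda>0$ on an interval $I$, then
\[
\Big|\int_Ie^{i\phi}b\Big|\le C\lambda^{-1/2}\big(\|b\|_{L^\infty(I)}+\|b'\|_{L^1(I)}\big);
\]
see \cite[\S VIII.1.2]{St}.
\item If $\phi$ is real and $0<\lambda\le|\phi'''|\le C_1\lambda$ on an interval $I$ of length $|I|\ge1$, then
\begin{equation}\label{eq:vdc}
\Big|\sum_{j\in I\cap\Z}e^{i\phi(j)}\Big|\le C\big(|I|\lambda^{1/6}+|I|^{1/2}\lambda^{-1/6}\big),
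\end{equation}
with $C$ depending only on $C_1$; see \cite[Theorem 5.11]{Ti}.
\end{itemize}

\textbf{1.} Since $r$ is constant, $\mathsf D_m$ is a Fourier multiplier with eigenvalues $\pm\lambda_m(\eta)$, where $\lambda_m=(\eta^2+2mr)^{1/2}$. The Hermite functions are uniformly bounded, and $\|\TT u\|_{L^\infty}\le Ch^{-1/2}\|u\|_{L^\infty}$. Hence $\|Z_t\|_{L^\infty}\le C\sum_{m\ge1,\pm}\sup_s|I_{m,\pm}(t,s)|$, where
\begin{align*}
I_{m,\pm}&=h^{-1}\int_\R e^{i(s\eta\mp t\lambda_m(\eta))/h}\,b_{m,\pm}(\eta)\,d\eta&&\text{on an open curve,}\\
I_{m,\pm}&=\sum_{j\in\Z}e^{i(s\eta_j\mp t\lambda_m(\eta_j))/h}\,b_{m,\pm}(\eta_j),\quad\eta_j=\frac{2\pi h}L\Big(j+\frac12\Big)&&\text{on a loop.}
\end{align*}
The second line uses Poisson summation. The amplitude $b_{m,\pm}$ is the Fourier transform of the Hermite coefficients of $\tilde a_0$, multiplied by a spectral projection of the symbol of $\mathsf D_m$. It does not depend on $h$, and
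\begin{equation}\label{eq:decay}
|b_{m,\pm}(\eta)|+|b_{m,\pm}'(\eta)|\le C_N(m+|\eta|)^{-N}\qquad\text{for all }N.
\end{equation}
In particular $\|Z_t\|_{L^\infty}\le C/h$.

\textbf{2.} On an open curve, we use $\lambda_m''=2mr/\lambda_m^3\ge c(m+|\eta|)^{-3}$. Apply the first estimate on each unit interval, and sum using \eqref{eq:decay}. This gives
\[
\|Z_t\|_{L^\infty}\le Ch^{-1}(h/t)^{1/2}=C\eps^{-1/4}t^{-1/2}.
\]

\textbf{3.} On a loop, we may assume $1\le t\le1/h$; Step 1 covers $t\le1$. The terms with $|\eta_j|\le h$ contribute $\Or(1)$ in total. Split the others into ranges $d\le\pm\eta_j<2d$, with $d=2^ih$ and $i\ge0$. Each range has $\Or(d/h)$ terms.

We have $\lambda_m'''=-6mr\eta/\lambda_m^5$. So on each range, the third derivative of the phase with respect to $j$ is comparable to $th^2\mu$, where
\[
\mu=md\,(d^2+m)^{-5/2},\qquad d\,(d+m)^{-5}\le\mu\le1 .
\]
By \eqref{eq:vdc}, the sum of the exponentials over any subinterval of the range is at most
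\[
C\Big(d\,h^{-2/3}t^{1/6}+d^{1/3}(d+m)^{5/6}h^{-5/6}t^{-1/6}\Big).
\]
This quantity is bounded below, so it also covers subintervals of length less than $1$. Summation by parts and \eqref{eq:decay} insert the amplitudes and gain a factor $(d+m)^{-N}$. The sums over $d$ and $m$ then converge. Since $t\le1/h$,
\[
\|Z_t\|_{L^\infty}\le C\big(h^{-2/3}t^{2/3}+h^{-5/6}t^{1/3}\big)t^{-1/2}\le Ch^{-4/3}t^{-1/2}=C\eps^{-2/3}t^{-1/2}.
\]
This proves (a). Conjecture 1 follows because $\min(\eps^{-1/2},\eps^{-2/3}t^{-1/2})\le C\eps^{-2/3}\lr t^{-1/2}$. \qed

\begin{rem}\label{rem:lower}
Let $f=0$ and $a\ne0$. Then $\|Z_t\|\to\|a\|$ as $h\to0$, uniformly in $t$, because $P_0$ commutes with $\NN$. For the same reason, and by the Cauchy--Schwarz inequality, $\|Z_t\|_{L^1}\le Ch^{1/2}$ on a loop. On an open curve this bound holds at $t=1$, since in addition $[P_0,s]=-ih\sigma_3$. Pairing \eqref{eq:conj} with $Z_t$ and using \eqref{eq:Z} gives
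\[
c\le Ch\lr t+Ch^{1/2-2\beta}t^{-1/2}.
\]
The choice $t=1$ forces $\beta\ge1/4$. On a loop, the choice $t=\tau/h$ with $\tau$ small forces $\beta\ge1/2$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:conj}(c)}
Define $0<s_0<s_1<\pi/2$ by $\cos s_0=1/3$ and $\cos s_1=1/4$. Pick an even function $\mu\in C^\infty_b(\R)$ such that
\[
\mu(s)=\frac1{\cos s}\ \text{ for }|s|\le s_1,\qquad\mu(s)\ge3\ \text{ for }|s|\ge s_0 .
\]
Let $\kappa(x)=\frac12\mu(x_1)^2\tanh x_2$ and $y_0=0$. Then \eqref{eq:ass} holds, $y_s=(-s,0)$, and \eqref{eq:Dm} becomes $\mathsf D_1=\sigma_3hD_s+\mu\sigma_1$.

Choose $a$ so that $\tilde a_0=b(\rho)[\vp_1(z),0]^\top$, where $\hat b\in C_c^\infty((-1,1))$ and $\|b\|=1$. Then $f=0$ and $\|\psi_0\|=1$. The function $v$ of \eqref{eq:Z} lies in the range of $\Pi_1$, and we identify it with $h^{-1/2}b(s/h)[1,0]^\top$. We take $h=1/\ell$ with $\ell$ a large integer, and show that $v_t=e^{-it\mathsf D_1/h}v$ refocuses at time $2\pi$.

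\textbf{1.} Consider $\mathsf D=\sigma_3D_s+\ell\sigma_1/\cos s$ on $(-\pi/2,\pi/2)$. It agrees with $\mathsf D_1/h$ for $|s|\le s_1$. A constant unitary matrix conjugates it to
\[
\mat{0&-\p_s+\ell/\cos s\\ \p_s+\ell/\cos s&0}.
\]
Apply this operator to $(\cos s)^\ell\big[\sqrt{1+x}\,A(x),\sqrt{1-x}\,B(x)\big]^\top$, where $x=\sin s$ and $A,B$ are now polynomials. The result has the same form, with
\[
(A,B)\ \mapsto\ \Big(\big(\ell+\tfrac12\big)B-(1-x)B',\ \big(\ell+\tfrac12\big)A+(1+x)A'\Big).
\]
This map preserves the pairs of degree at most $j$, and acts on the coefficients of $x^j$ as $(\ell+\frac12+j)\sigma_1$. These finite-dimensional spaces have dense union. The operator is symmetric on them, because their elements vanish at the endpoints.

So $\mathsf D$ has an orthonormal basis of eigenfunctions with eigenvalues in $\Z+\frac12$. It is essentially self-adjoint on their span, and
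\begin{equation}\label{eq:period}
e^{-2\pi i\mathsf D}=-\operatorname{Id}.
\end{equation}
Compactly supported $H^1$ functions lie in the domain of its adjoint, hence in that of its closure.

\textbf{2.} We have $\mathsf D_1^2=(hD_s)^2+\mu^2+h\mu'\sigma_2$, a direct sum of two Schr\"odinger operators. Take $\zeta\in C_c^\infty((-9,9))$ equal to $1$ on $[-4,4]$. By the semiclassical functional calculus \cite[Theorem 8.7]{DS}, $\zeta(\mathsf D_1^2)$ is a pseudodifferential operator. Modulo $\Or(h^\infty)$, its symbol equals $1$ where $\eta^2+\mu^2<4$, and is supported where $\eta^2+\mu^2\in\operatorname{supp}\zeta$. The latter set is a compact subset of $\{|s|<s_0\}$.

The function $v$ is microlocalized in $\{0\}\times[-1,1]$, where $\eta^2+\mu^2\le2$. So $v=\zeta(\mathsf D_1^2)v+\Or(h^\infty)$. As $\zeta(\mathsf D_1^2)$ commutes with the evolution, $v_t=\Or(h^\infty)$ in $L^2(|s|\ge s_0)$, uniformly in $t$.

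Let $\chi_1\in C_c^\infty((-s_1,s_1))$ equal $1$ on $[-s_0,s_0]$. Then
\[
(D_t+\mathsf D)\chi_1v_t=-i\chi_1'\sigma_3v_t=\Or(h^\infty).
\]
Duhamel's formula and \eqref{eq:period} give $v_{2\pi}=-v+\Or(h^\infty)$.

\textbf{3.} By \eqref{eq:Z}, $\psi_{2\pi}=-\psi_0+\Or(h)$. Since the evolution is unitary,
\[
\|\psi_{2\pi j}-(-1)^j\psi_0\|\le Cjh\qquad\text{for all integers }j\ge1 .
\]
Suppose that \eqref{eq:conj} holds with some $\beta<3/4$. Fix $\tau>0$ and take $t=2\pi\lfloor\tau/h\rfloor$. We pair \eqref{eq:conj} with $\psi_0$ and use $\|\psi_0\|_{L^1}\le Ch$. For small $h$, this gives
\[
1-C\tau\le|\lr{\psi_0,\psi_t}|\le C\tau+C\tau^{-1/2}h^{3/2-2\beta},
\]
with $C$ independent of $\tau$ and $h$. Letting $\ell\to\infty$, and then $\tau\to0$, yields a contradiction. \qed

\begin{thebibliography}{EKS26}

\bibitem[Ba22]{Bal} G. Bal, \emph{Semiclassical propagation along curved domain walls}, arXiv:2206.09439.

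\bibitem[BB+21]{BB} G. Bal, S. Becker, A. Drouot, C. Fermanian Kammerer, J. Lu and A. Watson, \emph{Edge state dynamics along curved interfaces}, arXiv:2106.00729. Statements are numbered as in the version of June 2021.

\bibitem[Da07]{Da} L. I. Danilov, \emph{Absence of eigenvalues for the generalized two-dimensional periodic Dirac operator}, arXiv:math-ph/0703029.

\bibitem[DS99]{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem[Dr22]{Dr} A. Drouot, \emph{Topological insulators in semiclassical regime}, arXiv:2206.08238.

\bibitem[EKS26]{EKS} M. B. Erdo\u gan, J. Kraisler and A. Sagiv, \emph{Dispersive estimates for Dirac operators with general domain walls: one and two dimensions}, arXiv:2607.22879.

\bibitem[ES19]{ES} M. B. Erdo\u gan and G. Shakan, \emph{Fractal solutions of dispersive partial differential equations on the torus}, Selecta Math. 25 (2019).

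\bibitem[FV26]{FV} N. Frantz and \'E. Vacelet, \emph{Edge state propagation near multiple and singular interfaces}, arXiv:2607.24069.

\bibitem[Sa15]{Sa} N. Savale, \emph{Koszul complexes, Birkhoff normal form and the magnetic Dirac operator}, arXiv:1511.08545.

\bibitem[SB22]{SB} D. Serrano Blanco, \emph{Dirac field in $\mathrm{AdS}_2$ and representations of $\widetilde{\mathrm{SL}}(2,\R)$}, arXiv:2208.08252.

\bibitem[St93]{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem[Te03]{Te} S. Teufel, \emph{Adiabatic perturbation theory in quantum dynamics}, Lecture Notes in Mathematics 1821, Springer, 2003.

\bibitem[Ti86]{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem[Va24]{Va} \'E. Vacelet, \emph{Propagation of semiclassical measures between two topological insulators}, arXiv:2412.11928.

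\end{thebibliography}

\end{document}
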